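\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\oB}{\overline{\mathbf{B}}}
\newcommand{\oX}{\overline{\mathbf{X}}}
\newcommand{\Om}{\mathbf{\Omega}}
\newcommand{\oOm}{\overline{\mathbf{\Omega}}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\arc}{\mathbf{a}}

\title[Compact moduli of points and lines]{Short proofs for compact moduli of points and lines in the projective plane}
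\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schaffler and Tevelev showed that Kapranov's compactification of the moduli space of $n$ lines in $\bP^2$ is finite over the Gerritzen--Piwek compactification of the moduli space of $n$ points, proved a version of this for arbitrary matroids, and constructed a flat family of pointed degenerations of $\bP^2$ that is smooth along its sections. We give short proofs of these three theorems. The first two follow from one lemma on nested matroid polytopes. The third follows from a computation of a local ring, which works in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

A configuration of $n$ general points in $\bP^2$ can also be read as a configuration of $n$ general lines in the dual plane. The two readings share a moduli space,
\[
\B_n=\mathbf{X}(3,n),
\]
but they suggest different ways to compactify it. Lines lead to Kapranov's Chow quotient $\oX(3,n)$ \cite{Kap93}. Points lead to the variety $\oB_n$ of Gerritzen and Piwek \cite{GP91}. The two were compared by Schaffler and Tevelev \cite{ST22}. Our aim is to simplify the proofs of their Theorems 1.1, 1.2 and 1.6, which are the results in their introduction that hold for all $n$. We do not revisit their description of the case $n=6$.

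We work over an algebraically closed field $\Bbbk$. For $r\ge2$ and $n\ge r+2$, let $\B_{r,n}$ be the moduli space of $n$ points $p_1,\dots,p_n\in\bP^{r-1}$ in general linear position. For a tuple $v=(v_1,\dots,v_{r+2})$ of distinct labels, let
$q_v\colon\B_{r,n}\to\bP^{r-1}$
record the position of $p_{v_{r+2}}$ once $p_{v_1},\dots,p_{v_{r+1}}$ have been moved to the standard frame. The maps $q_v$ embed $\B_{r,n}$ in a product of projective spaces, and $\oB_{r,n}$ denotes the closure. When $r=3$ we omit $r$ from the notation.

\begin{theorem}[{\cite[Theorem 1.1]{ST22}}]\label{thm:duality}
The identification $\mathbf{X}(3,n)=\B_n$ extends to a finite birational morphism $\oX(3,n)\to\oB_n$. Hence the two compactifications have the same normalization.
\end{theorem}

This is deduced from a statement about Lafforgue's varieties $\oOm^Q$, which we recall in \S\ref{sec:laf}. An \emph{octahedron} is a face of the hypersimplex $\Delta(r,n)$ equivalent to $\Delta(2,4)$. Unless $(r,n)=(2,4)$, it lies in the boundary of $\Delta(r,n)$.

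\begin{theorem}[{\cite[Theorem 1.2]{ST22}}]\label{thm:finite}
Let $Q\subseteq\Delta(r,n)$ be a matroid polytope of dimension $n-1$ with $r\ge2$, and let $\mathcal F$ be the set of octahedra contained in $Q$. Then the face maps give a finite morphism
\[
\varphi\colon\oOm^Q\longrightarrow\prod_{F\in\mathcal F}\oOm^F=\prod_{F\in\mathcal F}\bP^1 .
\]
If $Q$ is framed, then $\varphi$ maps the main stratum birationally onto its image.
\end{theorem}

The combinatorial input in \cite{ST22} is a theorem on deletion and contraction, applied recursively. Its proof uses duality, cosimple matroids and a separate case analysis in rank two. Our Lemma~\ref{lem:oct} replaces all of this by a two-paragraph argument that produces the required octahedron directly. We keep three ideas from \cite{ST22}: the use of Tutte's theorem when two bases are lost (their Proposition 2.7), the test by complete curves (their Lemma 3.3), and the use of a frame to prove birationality.

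There is related earlier work. As noted in \cite{ST22}, Theorem~\ref{thm:duality} can be derived from Luxton's thesis \cite[Proposition 3.2.8]{Lux08}. Our Corollary~\ref{cor:refine} is, for regular subdivisions, also a consequence of the theorem of Olarte, Panizzut and Schr\"oter that such subdivisions are determined by their $3$-skeleta \cite[Theorem 14]{OPS19}; see \cite{HJJS09} for $\Delta(3,n)$. Lemma~\ref{lem:oct} is also close to the work of Lucas on weak images of binary matroids \cite{Luc75}. We use none of these results.

We turn to degenerations of points. Put $R=\Bbbk[[t]]$ and $K=\Bbbk((t))$.

\begin{definition}[\cite{Mus78,GP91,KT06}]
A \emph{lattice} is a free $R$-submodule $L\subseteq K^r$ of rank $r$. The scheme $\bP(L)=\Proj\Sym L^\vee$ has generic fiber $\bP^{r-1}_K$ and depends only on the class $[L]$ of $L$ up to scaling. The \emph{Mustafin join} $\bP(\Sigma)$ of a finite set $\Sigma$ of classes is the closure of the diagonal $\bP^{r-1}_K$ in the fiber product of the $\bP(L)$, $[L]\in\Sigma$, over $R$. A point $a\in\bP^{r-1}(K)$ extends uniquely to a section $\overline a$ of $\bP(\Sigma)$, and we call $\overline a(0)$ its \emph{limit}.

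An \emph{arc} is a $K$-point $\arc=(a_1,\dots,a_n)$ of $\B_{r,n}$. A class $[L]$ is \emph{stable} for $\arc$ if some $r+1$ of the $a_i$ have limits in general linear position in $\bP(L)_\Bbbk$. The set of stable classes is denoted by $\Sigma_\arc$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.6]{ST22} for $r=3$}]\label{thm:family}
There are a projective compactification $\oX_{\mathrm{GP}}(r,n)$ of $\B_{r,n}$ and a proper flat family $\oM\to\oX_{\mathrm{GP}}(r,n)$, smooth along $n$ disjoint sections, with the following property. For every arc $\arc$, the pullback of $\oM$ and its sections along the extension $\overline\arc\colon\Spec R\to\oX_{\mathrm{GP}}(r,n)$ is isomorphic to $(\bP(\Sigma_\arc);\overline a_1,\dots,\overline a_n)$.
\end{theorem}

The family is obtained from a Hilbert scheme, as in \cite{ST22}. The difficult point is smoothness along the sections. This was asserted in \cite{GP91} and proved for $r=3$ in \cite[Theorem 6.9]{ST22}, which remains the reference in the recent paper \cite{GS26}. That proof adds an auxiliary lattice, classifies the joins of two lattices, and uses the blow-up description of components from \cite{CHSW11} to decide which lines are contracted. We compute the local ring instead (Proposition~\ref{prop:local}). Smoothness then comes down to the fact that any two $(r-1)$-subsets of a set are linked by exchanging one element at a time. No information about the components of the central fiber is needed.

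Theorems \ref{thm:duality} and \ref{thm:finite} are proved in \S\S\ref{sec:mat}--\ref{sec:GP}. Theorem~\ref{thm:family} is proved, independently, in \S\S\ref{sec:join}--\ref{sec:univ}.

\section{A lemma on matroid polytopes}\label{sec:mat}

We identify the vertices of $\Delta(r,n)$ with the $r$-subsets of $[n]=\{1,\dots,n\}$, and call $|B\setminus B'|$ the \emph{distance} between two of them. The vertices of a matroid polytope are the bases of a matroid. Its faces are matroid polytopes, and its edges join vertices at distance $1$ \cite{GGMS87}. It has dimension $n-1$ exactly when the matroid is connected \cite[Proposition 2.4]{FS05}.

Tutte's theorem \cite[Theorem 4.3.1]{Oxl11} says that if $M$ is a connected matroid and $i$ is an element, then $M\setminus i$ or $M/i$ is connected. In terms of polytopes:
\begin{itemize}
\item[(T)] If a matroid polytope $P\subseteq\Delta(r,n)$ has dimension $n-1\ge1$ and $i\in[n]$, then $P\cap\{x_i=c\}$ has dimension $n-2$ for some $c\in\{0,1\}$.
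\end{itemize}

The vertices of an octahedron form three antipodal pairs, and any two vertices of $\Delta(r,n)$ at distance $2$ are antipodal in some octahedron. We also need the following form of basis exchange.
\begin{itemize}
\item[(E)] A matroid polytope $P$ that contains one antipodal pair of an octahedron $F$ contains a second one.
\end{itemize}
Indeed, otherwise the face $P\cap F$ would be a simplex, and the given pair would span an edge of $P$.

\begin{lemma}\label{lem:oct}
Let $P\subsetneq Q$ be matroid polytopes of dimension $n-1$ in $\Delta(r,n)$. Then some octahedron has all six of its vertices in $Q$ and exactly five in $P$.
\end{lemma}

\begin{proof}
We use induction on $n$; the statement is vacuous for $n=1$. Call a vertex of $Q$ \emph{lost} if it is not in $P$. Suppose there are two lost vertices. They differ in some coordinate $x_i$, so each of the hyperplanes $x_i=0$ and $x_i=1$ contains a lost vertex. By (T), one of these hyperplanes meets $P$ in dimension $n-2$. Apply the inductive hypothesis to its intersections with $P$ and $Q$.

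Suppose now that $B$ is the only lost vertex. The vertices at distance $1$ from $B$ lie in the hyperplane $\sum_{i\in B}x_i=r-1$, which cannot contain $P$ for dimension reasons. So $P$ has a vertex at distance at least $2$ from $B$. Moving it towards $B$ by basis exchanges in $Q$, we reach a vertex $B'$ at distance exactly $2$, and $B'\in P$ because only $B$ is lost. Let $F$ be the octahedron in which $B$ and $B'$ are antipodal. By (E), $Q$ contains a second antipodal pair of $F$. This pair is not lost, so by (E) again $P$ contains two antipodal pairs of $F$. Neither of them is $\{B,B'\}$. Thus $P$ contains every vertex of $F$ except $B$.
\end{proof}

\begin{corollary}\label{cor:refine}
Let $\mathscr P$ be a matroid subdivision of a matroid polytope $Q$ of dimension $n-1$, and let $\mathscr P'\neq\mathscr P$ be a matroid subdivision refining it. Then there is an octahedron $F\subseteq Q$ such that $\mathscr P|_F$ is trivial and $\mathscr P'|_F$ is not.
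\end{corollary}

\begin{proof}
Choose maximal cells $P'\in\mathscr P'$ and $P\in\mathscr P$ with $P'\subsetneq P$. Lemma~\ref{lem:oct} gives an octahedron $F$ which is a face of $P$ and meets $P'$ in a square pyramid.
\end{proof}

\section{Finiteness of the cross-ratio map}\label{sec:laf}

Let $Q\subseteq\Delta(r,n)$ be a matroid polytope. Consider the points of $\bP(\bigwedge^r\Bbbk^n)$ whose nonzero coordinates are exactly those indexed by the vertices of $Q$. Their quotient by $\mathbb G_m^n$ is a torus $\mathcal A^Q_0$, in which the Grassmannian cuts out a closed subscheme $\Om^Q$. We use the following basic properties of Lafforgue's construction \cite{Laf03}; see also \cite[\S2]{KT06}.
\begin{enumerate}
\item[(L1)] There is a toric variety $\mathcal A^Q$ with torus $\mathcal A^Q_0$ whose orbits correspond to the regular matroid subdivisions of $Q$. The open orbit corresponds to the trivial subdivision, and the orbits in the closure of a given orbit correspond to refinements.
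\item[(L2)] For a face $F$ of $Q$, forgetting the coordinates outside $F$ extends to the \emph{face map} $\mathcal A^Q\to\mathcal A^F$. It sends the orbit of $\mathscr P$ to the orbit of $\mathscr P|_F$.
\item[(L3)] Lafforgue's variety $\oOm^Q$ is a projective closed subscheme of $\mathcal A^Q$ which meets the open orbit in $\Om^Q$. Face maps send $\oOm^Q$ to $\oOm^F$. If $F$ is an octahedron, the cross-ratio identifies $\oOm^F$ with $\bP^1$ and $\Om^F$ with $\bP^1\setminus\{0,1,\infty\}$.
\end{enumerate}
The \emph{main stratum} is the closure of $\Om^Q$. The polytope $Q$ is \emph{framed} if it is realized by a hyperplane arrangement in which some $r+1$ hyperplanes are in general linear position.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Since $\oOm^Q$ is projective, $\varphi$ is finite unless it contracts a complete irreducible curve $C$. Let $\mathscr P$ be the subdivision whose orbit contains the generic point of $C$. Orbits are affine, so $C$ also has a point $x$ in the orbit of a proper refinement $\mathscr P'$ of $\mathscr P$. Take $F$ as in Corollary~\ref{cor:refine}. By (L2), the face map to $\mathcal A^F$ sends the generic point of $C$ into the open orbit and $x$ into the boundary. So $C$ is not contracted, and $\varphi$ is finite.

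Applying Corollary~\ref{cor:refine} with $\mathscr P$ trivial, we also get
\begin{equation}\label{eq:open}
\varphi^{-1}\Big(\prod_{F\in\mathcal F}\Om^F\Big)=\Om^Q .
\end{equation}

Now let $Q$ be framed, say by the labels $1,\dots,r+1$. Represent points of the Grassmannian by $r\times n$ matrices. On $\Om^Q$ there is a unique way to normalize the matrix so that its first $r+1$ columns are $e_1,\dots,e_r,e_1+\dots+e_r$ and the first nonzero entry of every other column is $1$. Each entry is a maximal minor up to sign, so it is either zero or a unit on $\Om^Q$. The entries embed $\Om^Q$ as a locally closed subscheme of an affine space.

Let $b_j$ and $b_k$ be two nonzero entries of a column $m>r+1$. Consider the octahedron $F$ whose vertices are the unions of $[r]\setminus\{j,k\}$ with two of the labels $j,k,r+1,m$. Up to sign, its Pl\"ucker coordinates are
\[
1,\quad1,\quad1,\quad b_j,\quad b_k,\quad b_j-b_k .
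\]
If the last vertex is not in $Q$, then $b_j/b_k=1$ on $\Om^Q$. Otherwise $F\in\mathcal F$, and $b_j/b_k$ is its cross-ratio in a suitable order. So every entry of the normalized matrix is constant or pulled back from some $\Om^F$. It follows that $\Om^Q\to\prod\Om^F$ is an immersion. It is finite by \eqref{eq:open}, hence a closed immersion. By \eqref{eq:open} again, the map from the main stratum to its image is an isomorphism over a dense open subset.
\end{proof}

\section{Comparison with the Gerritzen--Piwek variety}\label{sec:GP}

Here $r=3$. By a \emph{cross-ratio} on $\B_n$ we mean the cross-ratio of four of the points projected from a fifth. Dually, it is the cross-ratio cut by four lines on a fifth. The next lemma is proved in \cite[\S4]{ST22} using $\overline{\mathrm M}_{0,5}$; we give a toric argument.

\begin{lemma}\label{lem:P1}
The variety $\oB_n$ is isomorphic to the closure of $\B_n$ in the product of lines given by all cross-ratios.
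\end{lemma}

\begin{proof}
Write $q_v=y=[y_1:y_2:y_3]\in\mathbb G_m^2$. Interchanging $v_4$ and $v_5$ replaces $y$ by $y^{-1}$. The ratios $y_i/y_j$ are cross-ratios, and every cross-ratio has this form for some $v$, up to an automorphism of $\bP^1$. Both maps
\[
y\mapsto(y,y^{-1})\in\bP^2\times\bP^2,\qquad
y\mapsto(y_1/y_2,\ y_2/y_3,\ y_3/y_1)\in(\bP^1)^3
\]
extend to closed embeddings of the same compactification of $\mathbb G_m^2$, the toric del Pezzo surface $S$ of degree $6$. Repeating a coordinate does not change a closure, so both closures in the statement are isomorphic to the closure of $\B_n$ in $\prod_vS$.
\end{proof}

We need two standard facts about the Chow quotient, which are also the starting point in \cite{ST22}. First, deleting a hyperplane and restricting to a hyperplane extend to morphisms from $\oX(r,n)$ to $\oX(r,n-1)$ and $\oX(r-1,n-1)$ \cite[Theorem 1.6.6]{Kap93}. (Kapranov writes over $\mathbb C$; like \cite{ST22}, we use these maps over $\Bbbk$.) Second, $\oX(r,n)$ has the same normalization as the main stratum of $\oOm^{\Delta(r,n)}$ \cite[\S2]{KT06}.

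\begin{proof}[Proof of Theorem~\ref{thm:duality}]
By the first fact, every cross-ratio extends to a morphism $\oX(3,n)\to\oX(2,4)=\bP^1$. Lemma~\ref{lem:P1} then gives a morphism $g\colon\oX(3,n)\to\oB_n$ which is the identity on $\B_n$. On the common normalization, $g$ and $\varphi$ are given by the same cross-ratios. By Theorem~\ref{thm:finite} the fibers of $g$ are finite, and $g$ is proper.
\end{proof}

\section{Mustafin joins near a section}\label{sec:join}

Fix a point $a=[u]\in\bP^{r-1}(K)$. We represent each lattice class by the unique lattice $L$ with $u\in L\setminus tL$, and put
\[
A(L)=\{f\in L^\vee\mid f(u)=1\},\qquad N(L)=\{h\in L^\vee\mid h(u)=0\}.
\]
All these sets lie in the same vector space $(K^r)^\vee$. For any $f\in A(L)$ we have $L^\vee=Rf\oplus N(L)$. A linear form $f$ with $f(u)=1$ lies in $A(L)$ exactly when the closure of the hyperplane $f=0$ in $\bP(L)$ misses the limit of $a$.

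\begin{proposition}\label{prop:local}
Let $\Sigma$ be a finite nonempty set of lattice classes. Join $[L],[L']\in\Sigma$ by an edge if $A(L)\cap A(L')\ne\emptyset$. If the resulting graph is connected, then $\bP(\Sigma)\to\Spec R$ is smooth along $\overline a$.
\end{proposition}

\begin{proof}
All rings below lie in the function field of $\bP^{r-1}_K$. Choose $f_L\in A(L)$ for each $[L]\in\Sigma$, and let $f_0$ be one of these forms. The chart of $\bP(\Sigma)$ where all $f_L$ are nonzero contains $\overline a$ and has coordinate ring
\[
C=R\big[\,h/f_L\ \big|\ [L]\in\Sigma,\ h\in N(L)\,\big].
\]
The local ring $(\mathcal O,\mathfrak m)$ at $\overline a(0)$ is the localization of $C$ at the maximal ideal generated by $t$ and the $h/f_L$. The sum $N=\sum N(L)$ is a free $R$-module of rank $r-1$, so
\[
D=R[\,h/f_0\mid h\in N\,]
\]
is a polynomial ring over $R$. Let $\mathfrak d\subset D$ be the maximal ideal generated by $t$ and the $h/f_0$. We claim that $\mathcal O=D_{\mathfrak d}$.

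If $f$ and $g$ lie in the same set $A(L)$, then $f-g\in N$. Moreover $f/g$ is a unit in $\mathcal O$, because $f/f_L$ and $g/f_L$ lie in $1+\mathfrak m$. Since the graph is connected, we obtain
\begin{equation}\label{eq:walk}
f_L/f_0\in\mathcal O^\times\quad\text{and}\quad f_L-f_0\in N\qquad\text{for all }[L]\in\Sigma .
\end{equation}
The first statement gives $h/f_0=(h/f_L)(f_L/f_0)\in\mathfrak m$ for $h\in N(L)$. Hence $D_{\mathfrak d}\subseteq\mathcal O$, and this inclusion is a local homomorphism. The second gives $f_L/f_0\in1+\mathfrak d$, so $h/f_L=(h/f_0)(f_L/f_0)^{-1}\in D_{\mathfrak d}$. Thus
\[
C\subseteq D_{\mathfrak d}\subseteq\mathcal O .
\]
An element of $C$ that is invertible in $\mathcal O$ is invertible in $D_{\mathfrak d}$, and the claim follows. So $\bP(\Sigma)$ is smooth over $R$ at $\overline a(0)$, and therefore along $\overline a$.
\end{proof}

\begin{remark}
By \eqref{eq:walk}, the lattice dual to $\Lambda=\bigcap L$ is $Rf_0\oplus N$. The proof therefore identifies $\bP(\Sigma)$ with $\bP(\Lambda)$ near the section. For $\Sigma=\Sigma_\arc$, this $\Lambda$ is the auxiliary lattice of \cite[Corollary 6.8]{ST22}.
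\end{remark}

\section{Stable lattices and smoothness along the sections}\label{sec:stable}

Let $\arc=(a_1,\dots,a_n)$ be an arc. For $I\subseteq[n]$ with $|I|=r+1$, let $\psi_I\in\PGL_r(K)$ send the points $a_i$, $i\in I$, taken in increasing order, to the standard frame. Put $[L_I]=\psi_I^{-1}[R^r]$.

The stable classes are exactly the $[L_I]$. Indeed, the limits of the $a_i$, $i\in I$, in $\bP(L_I)_\Bbbk$ are in general linear position by construction. Conversely, suppose this holds for a lattice $L$. Represent these $r+1$ points by vectors in $L\setminus tL$. The first $r$ form a basis of $L$, in which the last has unit coordinates. After rescaling the basis by these units the frame is standard, so $[L]=[L_I]$.

\begin{theorem}\label{thm:smooth}
The join $\bP(\Sigma_\arc)\to\Spec R$ is smooth along $\overline a_1,\dots,\overline a_n$.
\end{theorem}

\begin{proof}
By symmetry it suffices to check the hypothesis of Proposition~\ref{prop:local} for $a=a_1=[u]$. For $T\subseteq[n]\setminus\{1\}$ with $|T|=r-1$, let $f_T$ be the linear form that vanishes at the $a_j$, $j\in T$, and satisfies $f_T(u)=1$. If $T\subseteq I$, the limits of these $a_j$ span a hyperplane in $\bP(L_I)_\Bbbk$, and $f_T\in A(L_I)$ exactly when this hyperplane misses the limit of $a_1$. We draw two conclusions.
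\begin{enumerate}
\item \emph{Every $A(L_I)$ contains some $f_T$.} Choose $r$ labels in $I\setminus\{1\}$. Their limits are the vertices of a simplex. The $r$ hyperplanes spanned by its facets have no common point, so one of them misses the limit of $a_1$.
\item \emph{If $T$ and $T'$ differ by one exchange, then $f_T$ and $f_{T'}$ lie in a common $A(L_I)$.} Take $I=\{1\}\cup T\cup T'$. The limits indexed by $I$ are in general linear position, so both hyperplanes miss the limit of $a_1$.
\end{enumerate}
Any two subsets $T$ are linked by a chain of exchanges. By (1) and (2), the graph of Proposition~\ref{prop:local} is connected.
\end{proof}

\section{The universal family}\label{sec:univ}

Let $Y=\prod_I\bP^{r-1}$, where $I$ runs over the $(r+1)$-subsets of $[n]$. A configuration in $\B_{r,n}$ determines transformations $\psi_I$ as above, and hence an embedding $(\psi_I)_I\colon\bP^{r-1}\hookrightarrow Y$. The images form a flat family, which gives a morphism $\B_{r,n}\to\Hilb(Y)$.

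\begin{definition}
Let $X=\oX_{\mathrm{GP}}(r,n)$ be the closure of the graph of this morphism in $\oB_{r,n}\times\Hilb(Y)$. Let $\oM\subseteq X\times Y$ be the pullback of the universal subscheme.
\end{definition}

For $r=3$, \cite{ST22} takes the closure using the multigraded Hilbert scheme and then pulls back the family from $\Hilb(Y)$. The proof below applies unchanged to that space. It uses only that $X$ is a projective variety containing $\B_{r,n}$ as a dense open subset, and that the maps to $\oB_{r,n}$ and $\Hilb(Y)$ extend to $X$.

\begin{proof}[Proof of Theorem~\ref{thm:family}]
The family $\oM\to X$ is proper and flat by construction. Over $\B_{r,n}$, the $k$-th marked point is the map $(\psi_I(p_k))_I$ to $Y$. Its $I$-th component is a constant point of the standard frame if $k\in I$, and one of the maps $q_v$ otherwise. So it extends to $\oB_{r,n}$, and hence to $X$. Since $X$ is integral and $\oM$ is closed, we obtain a section $s_k\colon X\to\oM$. If $j\ne k$, then $s_j$ and $s_k$ have distinct constant values in any factor with $j,k\in I$. Thus the sections are disjoint.

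Let $\arc$ be an arc. The closed subscheme $\overline\arc^*\oM\subseteq Y_R$ is flat over $R$, so it is the closure of its generic fiber $(\psi_I)_I(\bP^{r-1}_K)$. The transformation $\psi_I$ identifies $\bP(L_I)$ with the $I$-th factor of $Y_R$. The $[L_I]$ are the stable classes, and repetitions among them do not affect the closure. Hence $\overline\arc^*\oM\cong\bP(\Sigma_\arc)$. The pullback of $s_k$ is $\overline a_k$, since they agree over $K$.

Finally, let $x\in X$ be a closed point. Choose an irreducible curve through $x$ that meets $\B_{r,n}$, normalize it, and complete at a point over $x$. This gives an arc with $\overline\arc(0)=x$. By Theorem~\ref{thm:smooth}, the fiber $\oM_x\cong\bP(\Sigma_\arc)_\Bbbk$ is smooth at each $s_k(x)$. As $\oM\to X$ is flat, it is smooth at these points, and therefore along the sections.
\end{proof}

\end{document}
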